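# An asymptotic version of Burr's conjecture for trees without long directed paths

Claude

*Autonomous unpublished manuscript*

**Abstract**

Burr conjectured in 1980 that every digraph of chromatic number $2k-2$ contains every oriented tree on $k$ vertices. The best general bound in the literature is $O(k\log k)$. We prove the conjecture asymptotically for all trees in which the longest directed path has length $o(k/\log^2 k)$. More precisely, if this length is at most $h\le k/\log^2 k$, then chromatic number

$$2k+O\left(k^{4/5}(h\log^2 k)^{1/5}\right)$$

suffices. The constant $2$ is best possible, and the result covers almost every orientation of every tree. We also reduce the asymptotic form of the full conjecture to trees with $O(\log k)$ leaves.

The proof combines a variant of the depth first search argument of Ben-Eliezer, Krivelevich and Sudakov with a construction of absorbing sets of asymptotically optimal chromatic number.

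## 1 Introduction

Given an oriented tree $T$, denote by $u(T)$ the least integer $c$ such that every digraph of chromatic number at least $c$ contains a copy of $T$.

The theorem of Gallai [9] and Roy [16] says that $u(T)=k$ when $T$ is the directed path on $k$ vertices. Other trees require more. For example, a regular tournament on $2k-3$ vertices does not contain the out-star on $k$ vertices. Burr [6] conjectured that this is the worst case, namely, that every oriented tree on $k\ge2$ vertices satisfies

$$u(T)\le 2k-2.$$

The restriction of this statement to tournaments is Sumner's conjecture. Kühn, Mycroft and Osthus proved it first asymptotically [12] and then for all large $k$ [13].

For general digraphs, Burr [6] showed that $u(T)\le (k-1)^2$, and Addario-Berry, Havet, Linhares Sales, Reed and Thomassé [1] gained a factor of about two. Bessy, Gonçalves and Reinald [5] obtained the bound $O(k^{3/2})$. Recently Fan, Lu and Chen [8] improved it to $O(k\log k)$. Earlier, Naia [14] had shown that chromatic number $O(k\log n)$ suffices in digraphs on $n$ vertices.

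**Trees with short directed paths.** The conjectured constant $2$ is known only for rather special trees. These include stars [6] and paths with at most three blocks [2, 5]. They also include antidirected trees, which are the trees with no directed path of length two. For these, Burr's bound follows from a density conjecture made in [1], which was settled in 2026 along with the Erdős–Sós conjecture (see [15], and [10] for the history). An asymptotic result for antidirected trees of bounded degree appears in [17].

To the best of our knowledge, the bound $(2+o(1))k$ was not known even for trees with no directed path of length three. Our main result gives this bound as long as directed paths are somewhat shorter than linear. There is no restriction on the degrees in the tree or on the host digraph.

**Theorem 1.** *There is an absolute constant $C$ such that the following holds. Let $T$ be an oriented tree on $k\ge 2$ vertices in which every directed path has length at most $h$, where $1\le h\le k/\log^2k$. Then*

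$$u(T)\le 2k+Ck^{4/5}(h\log^2k)^{1/5}.$$

*In particular, if $h=o(k/\log^2k)$ then $u(T)\le(2+o(1))k$.*

The out-star shows that the constant $2$ cannot be lowered. We derive Theorem 1 from a more flexible statement, in which one subtree is exempt from the hypothesis.

**Theorem 2.** *There is an absolute constant $C$ such that the following holds. Let $T$ be an oriented tree on $k\ge2$ vertices and let $F$ be a non-empty subtree of $T$. Suppose that every directed path in $T-E(F)$ has length at most $h$, where $1\le h\le k/\log^2k$. Then*

$$u(T)\le u(F)+2(k-|V(F)|)+Ck^{4/5}(h\log^2k)^{1/5}.$$

**Corollary 3.**

*(i) For every tree on $k$ vertices, all but at most a $1/k$ fraction of its orientations $T$ satisfy $u(T)\le 2k+O(k^{4/5}\log^{3/5}k)$.*

*(ii) Suppose that an oriented tree $T$ on $k$ vertices contains an oriented path $F$ such that all directed paths in $T-E(F)$ have length $o(k/\log^2k)$. Then $u(T)\le(2+o(1))k$. In particular, this holds for all oriented caterpillars.*

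We do not prove Burr's conjecture, or a linear bound, for all trees. The next statement shows that the remaining obstacle to the asymptotic version lies in trees with very few leaves.

**Proposition 4.** *For every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that every oriented tree $T$ on $k\ge2$ vertices has a subtree $F$ with at most $C_\varepsilon\log k$ leaves and*

$$u(T)\le u(F)+(2+\varepsilon)(k-|V(F)|).$$

**The method.** As in [1, 5], we build the tree by attaching leaves and paths. Each earlier gluing step of this kind costs order $k$ colors, or order $\log k$ colors per vertex [8]. Here the cost is about two colors per vertex.

For paths we start from the depth first search (DFS) argument of Ben-Eliezer, Krivelevich and Sudakov [4, Lemma 4.4]. It rests on two facts: the stack is a directed path, and finished vertices send no edges to unvisited ones. We let the search skip every vertex that is already suitably attached to the explored set. The two facts then bound the chromatic number of the explored set. A DFS that discards some vertices was used for a different purpose in [7].

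For leaves we need a set of small chromatic number in which the other vertices have many out-neighbors. Absorbing sets are also the tool of Fan, Lu and Chen [8], and dominating independent sets were used by Naia [14]. We claim no novelty for the fact that a single leaf costs $O(\log k)$ colors. What we add is that $\lambda\gg\log k$ leaves cost only $(2+o(1))\lambda$ colors. The vertex weights in our proof are related to the Perron–Frobenius weights used for majority colorings [11].

**Organization of the paper.** Section 2 contains notation and standard tools. In Section 3 we construct the absorbing sets and prove Proposition 4. In Section 4 we present the DFS argument and prove Theorem 2, Theorem 1 and Corollary 3. Section 5 discusses the case that remains open.

We write $\log$ for the logarithm in base 2 and $\ln$ for the natural logarithm. No attempt is made to optimize constants.

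## 2 Preliminaries

Digraphs are finite and have no loops or parallel edges, but antiparallel edges are allowed. Copies need not be induced. We write $x\to y$ if $(x,y)$ is an edge. The set of out-neighbors of $v$ is $N^+(v)$, and $d^+_Z(v)=|N^+(v)\cap Z|$. For a set $Z$ of vertices of a digraph $D$, we denote by $\chi(Z)$ the chromatic number of the underlying graph of $D[Z]$.

The *length* of a path is its number of edges. A *block* of an oriented path is a maximal directed subpath. A leaf of an oriented tree is an *out-leaf* if its edge is directed towards it, and an *in-leaf* otherwise. Reversing all edges of $T$ does not change $u(T)$, and we use this symmetry freely.

We need two simple claims.

**Claim 2.1.** *A digraph of maximum out-degree at most $d$ has chromatic number at most $2d+1$.*

*Proof.* Every subgraph of the underlying graph has average degree at most $2d$, so we can color greedily. □

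**Claim 2.2.** *Let $T'$ be a subtree of $T$. Suppose that every digraph $D$ has a set $Z$ with $\chi(Z)\le c$ such that every copy of $T'$ in $D-Z$ extends to a copy of $T$ in $D$. Then $u(T)\le u(T')+c$.*

*Proof.* If $\chi(D)\ge u(T')+\lfloor c\rfloor$ then $\chi(D-Z)\ge u(T')$. □

We also use Brouwer's fixed point theorem, the Chernoff bound and the Lovász Local Lemma. The last two are stated below (see, e.g., [3]).

**Theorem 2.3.** *Let $Y$ be a sum of independent $\{0,1\}$-valued random variables, let $\mu>0$ and let $0<\varepsilon<1$. If $\mathbb EY\le\mu$ then $\Pr[Y>(1+\varepsilon)\mu]\le e^{-\varepsilon^2\mu/3}$. If $\mathbb EY\ge\mu$ then $\Pr[Y<(1-\varepsilon)\mu]\le e^{-\varepsilon^2\mu/2}$.*

**Theorem 2.4.** *Consider finitely many events, each of probability at most $p$, and each mutually independent of all but at most $d$ of the others. If $ep(d+1)\le1$, then with positive probability none of them occurs.*

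## 3 Attaching leaves

In this section we find a set $Z$ with $\chi(Z)\le(2+o(1))\lambda$ such that every other vertex of small out-degree has $\lambda$ out-neighbors in $Z$. We first treat digraphs in which the in-degrees are bounded as well. We then cut an arbitrary digraph of bounded out-degree into pieces of this kind, which can be handled one after the other.

### 3.1 Digraphs of bounded degree

In the next lemma, $a(v)$ will count out-neighbors of $v$ that were selected in earlier pieces.

**Lemma 3.1.** *Let $H$ be a digraph with all in-degrees and out-degrees at most $\Delta$, where $\Delta\ge1$. Let $a(v)$, $v\in V(H)$, be non-negative integers. Suppose that $0<\varepsilon<1$ and $\varepsilon^2\mu\ge3\ln(2e\Delta^2)$. Then there is a set $Z\subseteq V(H)$ such that*

$$a(v)+d_Z^+(v)\le(1+\varepsilon)\mu\ \text{ for } v\in Z,\qquad a(v)+d_Z^+(v)\ge(1-\varepsilon)\mu\ \text{ for } v\notin Z.$$

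*Proof.* For $x\in[0,1]^{V(H)}$ put $s_v(x)=a(v)+\sum_{w\in N^+(v)}x_w$. Consider the continuous map of the cube to itself whose $v$'th coordinate is

$$\min\{1,\max\{0,\,x_v+\mu-s_v(x)\}\}.$$

Let $x$ be a fixed point and write $s_v=s_v(x)$. Then

$$x_v>0\ \Rightarrow\ s_v\le\mu,\qquad\qquad x_v<1\ \Rightarrow\ s_v\ge\mu. \tag{3.1}$$

Put each vertex $v$ in $Z$ independently with probability $x_v$. The variable $Y_v=a(v)+d^+_Z(v)$ is a sum of independent $\{0,1\}$-valued variables, and its expectation is $s_v$. Call $v$ *bad* if either $s_v\le\mu$ and $Y_v>(1+\varepsilon)\mu$, or $s_v\ge\mu$ and $Y_v<(1-\varepsilon)\mu$. By Theorem 2.3, this has probability at most $2e^{-\varepsilon^2\mu/3}\le 1/(e\Delta^2)$.

Whether $v$ is bad depends only on the choices made in $N^+(v)$, and at most $\Delta(\Delta-1)$ other vertices share an out-neighbor with $v$. By Theorem 2.4, with positive probability no vertex is bad. Fix such an outcome of positive probability. Vertices in $Z$ have $x_v>0$ and vertices outside $Z$ have $x_v<1$, so the lemma follows from (3.1). □

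### 3.2 Digraphs of bounded out-degree

**Lemma 3.2.** *Let $D$ be a digraph of maximum out-degree at most $k$, where $k\ge 1$. One can assign an integer level $\ell(v)$ to every vertex so that the following hold.*

*(i) If $w\to v$ then $\ell(v)\ge\ell(w)-1$.*

*(ii) For every $j\ge0$, each vertex $v$ has at most $(2k)^{j+2}$ in-neighbors of level at least $\ell(v)-j$.*

*Proof.* Give a directed walk of length $r\ge0$ the weight $(2k)^{-r}$, and let $\pi(v)$ be the total weight of the walks that end at $v$. This is finite, as $D$ has at most $|V(D)|k^r$ walks of length $r$. Considering the last edge of a walk, we get

$$\pi(v)=1+\frac1{2k}\sum_{w\to v}\pi(w).$$

Put $\ell(v)=\lfloor\log_{2k}\pi(v)\rfloor$. If $w\to v$ then $\pi(v)\ge\pi(w)/(2k)$, which gives (i). Also,

$$\sum_{w\to v}\pi(w)<2k\,\pi(v)<(2k)^{\ell(v)+2}.$$

Each in-neighbor counted in (ii) contributes at least $(2k)^{\ell(v)-j}$ to this sum, and (ii) follows. □

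If we delete every $M$'th level, the digraph splits into pieces of bounded degree, and all edges between the pieces go upwards. We do this in each of the $M$ possible ways, so that every vertex is deleted only once.

**Lemma 3.3.** *Let $k,M\ge2$ be integers and let $\lambda\ge12M^4\log k$. Every digraph $D$ of maximum out-degree at most $k$ has a set $Z$ with*

$$\chi(Z)\le\left(2+\frac{21}M\right)\lambda$$

*such that $d^+_Z(v)\ge\lambda$ for all $v\notin Z$.*

*Proof.* Fix levels as in Lemma 3.2, and set

$$\varepsilon=\frac1M,\qquad \mu=\frac{\lambda M}{(M-1)^2},\qquad \Delta=(2k)^M.$$

Since $\mu\ge\lambda/M$ and $k,M\ge 2$, we have

$$\varepsilon^2\mu\ge12M\log k\ge3\ln(2e)+6M\ln(2k)=3\ln(2e\Delta^2).$$

We construct disjoint sets $Z_0,\dots,Z_{M-1}$ in turn. At step $j$, let $W_j$ be the set of vertices outside $Z_0\cup\dots\cup Z_{j-1}$ whose level is not congruent to $j$ modulo $M$. Partition $W_j$ into the pieces

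$$W_{j,i}=\{v\in W_j:\ iM+j<\ell(v)<(i+1)M+j\},\qquad i\in\mathbb Z.$$

By Lemma 3.2(i), there is no edge from $W_{j,i}$ to $W_{j,i'}$ when $i'<i$. Levels within a piece differ by at most $M-2$. Hence, by Lemma 3.2(ii), all in-degrees and out-degrees in $D[W_{j,i}]$ are at most $\Delta$.

Go through the non-empty pieces in decreasing order of $i$. Apply Lemma 3.1 to $D[W_{j,i}]$, taking $a(v)$ to be the number of out-neighbors of $v$ already selected in higher pieces during this step. Let $Z_j$ be the union of the selected sets. Selections in lower pieces add no out-neighbors of $v$, and therefore

$$d^+_{Z_j}(v)\le(1+\varepsilon)\mu\ \text{ for } v\in Z_j,\qquad d^+_{Z_j}(v)\ge(1-\varepsilon)\mu\ \text{ for } v\in W_j\setminus Z_j.$$

Let $Z=Z_0\cup\dots\cup Z_{M-1}$. A vertex $v\notin Z$ lies in $W_j\setminus Z_j$ for $M-1$ values of $j$, so

$$d_Z^+(v)\ge(M-1)(1-\varepsilon)\mu=\lambda.$$

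By Claim 2.1,

$$\chi(Z)\le M\bigl(2(1+\varepsilon)\mu+1\bigr)=2\lambda\frac{M(M+1)}{(M-1)^2}+M\le2\lambda\left(1+\frac{10}M\right)+\frac\lambda M,$$

as required. □

Applying Lemma 3.3 to the subgraph induced by the vertices of out-degree at most $k$, we get the following.

**Corollary 3.4.** *Let $k,M,\lambda$ be as in Lemma 3.3. Every digraph $D$ has a set $Z$ with $\chi(Z)\le(2+21/M)\lambda$ such that every vertex outside $Z$ has at least $\lambda$ out-neighbors in $Z$ or more than $k$ out-neighbors in $D$.*

For $M=2$ and $\lambda=192\log k$, the bound on $\chi(Z)$ is $2400\log k$.

**Lemma 3.5.** *Let $k,M,\lambda$ be as in Lemma 3.3, and let $T$ be an oriented tree on at most $k$ vertices. Let $T'$ be a non-empty subtree obtained by deleting at most $\lambda$ out-leaves, or at most $\lambda$ in-leaves. Then*

$$u(T)\le u(T')+\left(2+\frac{21}M\right)\lambda.$$

*In particular, if only one leaf is deleted then $u(T)\le u(T')+2400\log k$.*

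*Proof.* By symmetry we may assume that out-leaves are deleted. Given $D$, take $Z$ as in Corollary 3.4, and fix a copy of $T'$ in $D-Z$.

First consider the missing leaves whose neighbor is mapped to a vertex with at least $\lambda$ out-neighbors in $Z$. There are at most $\lambda$ such leaves, so we can map them greedily to distinct vertices of $Z$. The neighbor of each remaining leaf is mapped to a vertex of out-degree more than $k$, so these leaves can then be added greedily as well. Claim 2.2 completes the proof. □

**Proof of Proposition 4.** Let $M=\max\{2,\lceil21/\varepsilon\rceil\}$ and $\lambda_0=12M^4\log k$. As long as the current tree has at least $2\lambda_0$ leaves, delete all its leaves of the more frequent type. Each step deletes some number $\lambda\ge\lambda_0$ of leaves, and by Lemma 3.5 it lowers $u$ by at most $(2+\varepsilon)\lambda$. The final tree has fewer than $24M^4\log k$ leaves, and we take it to be $F$. □

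## 4 Attaching paths

Attaching a path edge by edge using Lemma 3.5 would cost order $\log k$ colors per edge. In this section we bring the cost down to two colors per edge, except in the block next to the point of attachment.

The saving comes from not prescribing exactly how much of the path each vertex supports. At a vertex where the path changes direction, an out-neighbor and an in-neighbor are both useful, and they lead to two consecutive positions on the path. We first cross a single block starting from either of two such positions, and then iterate.

### 4.1 A single block

Let $D$ be a digraph with a partition $V(D)=A\cup B$. For $j\ge0$, a *$j$-tail* is a directed path that either has length $j$ and ends in $A$, or has length $j-1$ and ends in $B$. Thus a $0$-tail is a vertex of $A$, and a $1$-tail is a vertex of $B$ or an edge directed into $A$. Adding a new first vertex to a $j$-tail produces a $(j+1)$-tail.

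Fix $b\ge1$. We say that a set $Z$ *serves* a vertex $x\notin Z$ if one of the following holds:

(a) $x$ starts a $b$-tail whose other vertices are in $Z$;

(b) some in-neighbor of $x$ starts a $b$-tail contained in $Z$.

**Lemma 4.1.** *There is a set $Z$ with $\chi(Z)\le2b$ that serves every vertex outside it.*

*Proof.* We run a DFS, and denote by $Z$ the set of vertices pushed onto the stack so far. A vertex is *available* if it is neither in $Z$ nor served by $Z$. A vertex is *anchored* if it lies in $B$ or has an out-neighbor in $A$ that has already been popped.

If the stack is empty, we push any available vertex, and we stop if there is none. Otherwise, let $x$ be the top vertex of the stack.

- If $x$ is anchored, we push an available out-neighbor of $x$.
- If $x$ is not anchored, we push an available out-neighbor of $x$ that lies in $A$.
- If there is no vertex to push, we pop $x$.

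When the search stops, $Z$ serves all the other vertices. It remains to color $Z$.

The set $Z$ only grows, so a vertex that is pushed at some time was available at all earlier times. If $b=1$ then all vertices of $B$ are served from the start, and so $Z\subseteq A$. The rules also give the following two properties.

(P1) If $y$ lies directly above $x$ on the stack, then $x\to y$, and either $x$ was anchored when $y$ was pushed or $y\in A$. In both cases $x$ is anchored by the time it is popped.

(P2) If $x\to y$ and $x$ is popped before $y$ is pushed, then $x$ is not anchored when it is popped, and $y\in B$.

When $x$ is popped, define $g(x)=0$ if it is not anchored, and otherwise

$$g(x)=1+\max\{g(y):\ x\to y\text{ and } y\text{ was popped before }x\},$$

where the maximum of the empty set is $0$. Note that $g(x)=0$ implies $x\in A$.

For every $1\le j\le g(x)$, the vertex $x$ starts a $j$-tail whose other vertices were popped before $x$. For $j=1$ this holds because $x$ is anchored. For $j\ge2$ it follows by induction, using an out-neighbor $y$ popped before $x$ with $g(y)=g(x)-1$.

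**The function $g$ is a proper coloring of $Z$.** Let $x\to y$ be an edge inside $Z$, and consider the moment at which $x$ is popped. There are three cases.

- Suppose that $y$ has been popped. If $x$ is anchored then $g(x)>g(y)$. If not, then $y\in B$, so $g(y)>0=g(x)$.
- Suppose that $y$ has not yet been pushed. Then $g(y)>0=g(x)$ by (P2).
- Suppose that $y$ is on the stack. By (P1), the value of $g$ strictly decreases along the stack from $y$ to $x$, so $g(y)>g(x)$.

Hence the vertices with $g\le b-2$ can be colored with $b-1$ colors.

**The set $R=\{x\in Z: g(x)\ge b-1\}$ can be colored with $b+1$ colors.** Every $x\in R$ starts a $(b-1)$-tail whose other vertices were popped before $x$. For $b\ge2$ this was shown above, and for $b=1$ it follows from $Z\subseteq A$.

Let $x,y\in R$ be adjacent, with $x$ pushed before $y$. We first show that $x$ is still on the stack when $y$ is pushed. Suppose not. If $y\to x$, then $y$ was already served by (a), which is impossible. If $x\to y$, then (P2) gives $g(x)=0$ and $y\in B$. As $x\in R$, this forces $b=1$, contradicting $Z\subseteq A$.

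Now let $x=x_0\to x_1\to\dots\to x_r$ be the top part of the stack just before $y$ is pushed. By (P1), for each $i<r$ one of the following holds: $x_i\in B$, or $x_i$ has a popped out-neighbor in $A$, or $x_{i+1}\in A$. In each case $x_i$ starts a $1$-tail in the current set $Z$ that avoids $x_0,\dots,x_{i-1}$. So $x$ starts a $j$-tail in this set for every $1\le j\le r$.

If $r\ge b$, then $x$ starts both a $b$-tail and a $(b-1)$-tail in the current set $Z$, where for $b=1$ we again use $x\in A$. Then $y$ is served, by (a) if $y\to x$ and by (b) if $x\to y$. This is impossible, so $r\le b-1$.

We conclude that the positions of $x$ and $y$ on the stack differ by at least $1$ and at most $b$. Coloring each vertex of $R$ by its position modulo $b+1$ is therefore proper. In total we used $(b-1)+(b+1)=2b$ colors. □

### 4.2 Pendant paths

Let $P=v_0v_1\dots v_m$ be an oriented path. An index $p$ is *turning* if $p=0$, or if $0<p<m$ and $v_p$ is a source or a sink of $P$. Given a set $Z$ in a digraph $D$, we say that a vertex $x\notin Z$ *reaches $i$ over $Z$* if $D$ contains a copy of $v_0\dots v_i$ in which $v_i$ is mapped to $x$ and all other vertices are mapped into $Z$.

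**Lemma 4.2.** *Let $p$ be a turning index of $P$. Every digraph $D$ has a set $Z$ with $\chi(Z)\le2p$ such that every vertex outside $Z$ reaches $p$ or $p+1$ over $Z$.*

*Proof.* We use induction on $p$. For $p=0$ take $Z=\emptyset$.

Let $p>0$, let $q$ be the previous turning index, and let $Z_0$ be the set given by the induction hypothesis for $q$. Reversing all edges of both $D$ and $P$ if necessary, we may assume that

$$v_p\to v_{p-1}\to\dots\to v_q\qquad\text{and}\qquad v_p\to v_{p+1}.$$

Let $A$ be the set of vertices of $D-Z_0$ that reach $q$ over $Z_0$. Let $B$ consist of the other vertices of $D-Z_0$, all of which reach $q+1$ over $Z_0$. Apply Lemma 4.1 to $D-Z_0$ with $b=p-q$, obtaining a set $Z_1$. Put $Z=Z_0\cup Z_1$. Then $\chi(Z)\le2q+2b=2p$.

Any $b$-tail in $D-Z_0$ can be continued from its last vertex into $Z_0$, giving a copy of $v_0\dots v_p$ in which the first vertex of the tail plays the role of $v_p$. Hence a vertex served by (a) reaches $p$ over $Z$. A vertex served by (b) can play the role of $v_{p+1}$, so it reaches $p+1$ over $Z$. □

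A path $v_0\dots v_m$ in a tree is *pendant* if $m\ge1$, the vertex $v_0$ is a leaf, and $v_1,\dots,v_{m-1}$ have degree two. Its *last block* is the one that contains $v_m$.

**Lemma 4.3.** *Let $T$ be an oriented tree on at most $k$ vertices. Let $v_0\dots v_m$ be a pendant path of $T$ whose last block has length $b$, and let $T'=T-\{v_0,\dots,v_{m-1}\}$. Then*

$$u(T)\le u(T')+2m+2400\,b\log k.$$

*Proof.* The index $p=m-b$ is turning. By symmetry, assume that $v_{p+1}\to v_p$. Let $T''=T-\{v_0,\dots,v_p\}$. We first show that

$$u(T)\le u(T'')+2p+2400\log k. \tag{4.1}$$

Given $D$, take $Z$ as in Lemma 4.2, and let $A$ be the set of vertices that reach $p$ over $Z$. Apply Corollary 3.4 to $D[A]$ with $M=2$ and $\lambda=192\log k$. We get a set $Z'\subseteq A$ with $\chi(Z')\le2400\log k$ such that each vertex of $A\setminus Z'$ has an out-neighbor in $Z'$ or more than $k$ out-neighbors in $A$.

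Fix a copy of $T''$ in $D-(Z\cup Z')$, and let $x$ be the image of $v_{p+1}$. If $x\notin A$, then $x$ reaches $p+1$ over $Z$, and the copy extends to a copy of $T$. If $x\in A$, then $x$ has an out-neighbor $y\in A$ that is not used by the copy. Since $y$ reaches $p$ over $Z$, we can map $v_p$ to $y$ and $v_0,\dots,v_{p-1}$ into $Z$. Now (4.1) follows from Claim 2.2.

Finally, $T'$ is obtained from $T''$ by deleting $b-1$ leaves one at a time. Lemma 3.5 gives $u(T'')\le u(T')+2400(b-1)\log k$, and the lemma follows. □

**Proof of Theorem 2.** Set

$$y=\left(\frac{k}{h\log^2k}\right)^{1/5}\ge1,\qquad M=\lceil2y\rceil,\qquad\lambda_0=12M^4\log k.$$

We reduce $T$ to $F$ in two phases. Call a leaf of the current tree *free* if it is not a vertex of $F$.

In the first phase, as long as there are at least $2\lambda_0$ free leaves, we delete all free leaves of the more frequent type. Each step deletes at least $\lambda_0$ leaves. By Lemma 3.5, this phase lowers $u$ by at most $2+21/M$ per deleted vertex.

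In the second phase, as long as the current tree differs from $F$, we choose a free leaf $v_0$. We walk from $v_0$ towards $F$ until the first vertex $v_m$ that lies in $F$ or has degree at least three. Then $v_0\dots v_m$ is a pendant path, and we delete $v_0,\dots,v_{m-1}$. The vertex $v_m$ does not become a free leaf, so this phase has fewer than $2\lambda_0$ steps.

The last block of each such path is a directed path in $T-E(F)$, and thus has length at most $h$. By Lemma 4.3, each step lowers $u$ by at most $2m+2400h\log k$.

Summing over both phases, we get

$$u(T)\le u(F)+2(k-|V(F)|)+\frac{21k}M+57600\,M^4h\log^2k.$$

We have $2y\le M\le3y$ and $h\log^2k=k/y^5$. So the last two terms are $O(k/y)$, with an absolute implied constant. Since $k/y=k^{4/5}(h\log^2k)^{1/5}$, the theorem follows. □

**Proof of Theorem 1.** Apply Theorem 2 with $F$ a single vertex, for which $u(F)=1$. □

**Proof of Corollary 3.** For (i), we may assume that $k$ is large. Orient the edges independently and uniformly at random, and let $h=\lceil3\log k\rceil$. A path in a tree is determined by its ends. So the probability that there is a directed path of length $h$ is at most $k^22^{-h}\le1/k$. Theorem 1 applies to all the other orientations.

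For (ii), write $F=v_0\dots v_m$, and extend it by one edge $v_mv_{m+1}$ oriented so that $m$ is a turning index. If $\chi(D)>2m$, then some vertex lies outside the set given by Lemma 4.2. This vertex reaches $m$ or $m+1$, and in either case $D$ contains $F$. Thus $u(F)\le2|V(F)|$, and the assertion follows from Theorem 2. For a caterpillar, take $F$ to be its spine and $h=2$. □

## 5 Concluding remarks and open problems

We proved that chromatic number $(2+o(1))k$ forces every oriented tree on $k$ vertices whose directed paths have length $o(k/\log^2k)$. The hypothesis on directed paths is used in one place only, namely for the last block in Lemma 4.3. There the path has no further change of direction, so alternative (b) of Lemma 4.1 is of no use, and we pay order $\log k$ colors per edge.

It would be very interesting to show that a pendant directed path of length $b$ can be attached at a cost of $(2+o(1))b+(\log k)^{O(1)}$ colors. Together with Proposition 4 and inequality (4.1), this would give $u(T)\le(2+o(1))k$ for all oriented trees. A natural test case is the tree made of about $\sqrt{\log k}$ directed paths of equal length that leave a common vertex. Our results do not give a linear bound for it.

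Lemma 3.3 is asymptotically tight. A regular tournament on $2\lambda-1$ vertices has all out-degrees equal to $\lambda-1$, so $Z$ must contain all of its vertices. Therefore, to obtain Burr's exact bound by this approach, one would need to exploit the edges inside the absorbing sets. Already the following question seems appealing: does $u(T)\le2k-2$ hold for almost all oriented trees on $k$ vertices?
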